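\documentclass[aps,prd,preprint]{revtex4-2}

\usepackage{amsmath,amssymb}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newcommand{\dif}{\mathrm{d}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Sky}{\mathcal{S}}
\newcommand{\Gc}{G^{\rm cub}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\qq}{\mathsf{q}}

\begin{document}

\title{Uniform Limits of High-Order Kerr Photon Rings: Exact Cubic Clock, Critical Inclination at Every Spin, and Extremal Power Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the solid angle of returning Kerr rays with exactly $n$ polar turns. One formula gives the width of this order at each screen angle, with a relative error $O(n^{-2})$ that is uniform over all inclinations and all spins $0\le a_{\rm Kerr}\le M$. Earlier laws required a fixed subextremal spin or a fixed value of $n\kappa^{1/3}$, where $\kappa=\sqrt{1-a_{\rm Kerr}^2/M^2}$. The derivation rests on a cubic that describes the radial motion exactly at every spin. For an extremal hole the solid angle decays as $n^{-7}$ above the critical viewing angle and as $n^{-6}$ at that angle. We obtain both coefficients and show that $n^{-6}$ is the slowest decay over the Kerr family. The least unstable spherical orbit has $L_z=2a_{\rm Kerr}E$, and its exponent is hypergeometric in the spin. Its visibility defines a critical inclination at every spin, where the prefactor of the exponential law changes from $n^{-1/2}$ to $n^{-1/4}$. At and above the extremal critical angle, the recently found near-extremal scaling law remains valid far beyond $n\sim\kappa^{-1/3}$. It holds if and only if $n\kappa^{5/3}\to0$.
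\end{abstract}

\maketitle

\section{Introduction}

Horizon-scale images of M87$^*$ and Sagittarius~A$^*$ show bright rings produced by strongly bent light \cite{EHTM87,EHTSgrA}. General relativity predicts within such images a sequence of thin subrings. They accumulate on the critical curve, which is the image of the spherical photon orbits \cite{Bardeen,Teo,GL,Johnson}. We ask how much of the sky the $n$th member occupies when the spin and the inclination may depend on $n$ in any way.

At fixed subextremal spin the answer follows from the logarithmic delay near a double root of the radial potential \cite{Darwin,Bozza,GL,Johnson}. The local width is proportional to $e^{-n\gamma}$, where $\gamma$ is the instability exponent per polar half-period. This approximation is not uniform in the spin. At extremality the critical curve acquires a straight segment, the NHEKline, for inclinations above $i_*=\arcsin(\sqrt3-1)$ \cite{Bardeen,GLS}. Its endpoints correspond to a triple root \cite{ChenHsiehLee}, where $\gamma$ vanishes. Slightly below extremality the triple root unfolds over a radial distance of order $\kappa^{2/3}$ \cite{Hod,Igata}. For equatorial and nearly equatorial rays, the extremal deflection law \cite{Feleppa} and its crossover to the logarithmic law \cite{Chowdhury,GonzalezMoya} are known. Those rays stay away from the triple root.

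The closest earlier work is that of Pan \cite{Pan}, who introduced the solid angle $G_{\kappa,n}(i)$ of one exact polar order. With $s=n\kappa^{1/3}$ confined to a compact positive interval, he showed that a limiting cubic potential controls the width. He obtained $G\propto\kappa^{7/3}$ for $i>i_*$, $G\propto\kappa^2$ for $i-i_*=O(\kappa^{2/3})$, and an exponential law at a subcritical edge that moves toward $i_*$. At fixed $i<i_*$ he found the logarithmic rate. The restriction on $s$ excludes the extremal hole, and it allows only one scale of orders at each spin.

We remove this restriction and also the assumption that $\kappa$ is small. The observable and the inverse cubic clock are taken from Ref.~\cite{Pan}. The new step is to show that a cubic of the same form is exact at all spins, and to compare the true and model clocks in relative terms. This gives the uniform width law~\eqref{eq:main}. From it we derive the extremal power laws~\eqref{eq:seven} and \eqref{eq:six}, relative laws in the whole exponential regime, and the exact range~\eqref{eq:sharp} of the near-extremal scaling law above $i_*$. The same cubic gives the minimum of $\gamma$ and a critical inclination in closed form. All results are analytic. They concern the solid angle, and we do not extend the timing and source-selection results of Ref.~\cite{Pan}.

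\section{Ray family and the exact polar order}
\label{sec:setup}

Set $G_{\rm N}=c=M=1$, with $0\le a\le1$, $\kappa=\sqrt{1-a^2}$, and $0<i\le\pi/2$. The source sphere and the zero-angular-momentum observer have fixed radii $4<R_s\le R_o$. The constants in $O$, $\lesssim$, and $\asymp$ depend only on these radii unless stated otherwise. In terms of the impact constants $\ell=L_z/E$ and $q=Q/E^2$, define
\begin{equation}
 k=m^2=q+(\ell-a)^2,\qquad p=a\ell-a^2,\qquad D=k+2p ,
\end{equation}
so that $a^2q=ka^2-p^2$. With $z=\cos\theta$, $\Delta=(r-1)^2-\kappa^2$, and a dot for the Mino derivative, the null equations are \cite{Carter,Mino}
\begin{align}
 \dot r^2&=\RR=(r^2-p)^2-k\Delta=r^4-Dr^2+2kr-a^2q,\label{eq:radial}\\
 \dot z^2&=q-Dz^2-a^2z^4 .\label{eq:polar}
\end{align}
A returning ray is traced inward from $R_o$ to a turn $r_t<R_s$ outside the horizon and then outward to $R_s$. Its order is the number of extrema of $z$ along this path. The solid angle of all returning rays of order $n$ is $G=G_{\kappa,n}(i)$. Reference~\cite{Pan} takes $R_s=10$ and $R_o=30$, and it keeps a band of fixed width next to the critical curve. Appendix~\ref{app:support} shows that such a band contains the entire order for large $n$.

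We label the sky by $m$ and by the azimuth $\psi$ of the Carter frame \cite{Grenzebach},
\begin{equation}
 m\cos\psi=\ell\csc i-a\sin i,\qquad m\sin\psi=\dot\theta\big|_{\rm observer}.
 \label{eq:screen}
\end{equation}
Put $\sigma=a\sin i\cos\psi$ and $\Sigma(r)=r^2+a^2\cos^2i$. Then $r^2-p=\Sigma-m\sigma$. Let $\mathcal A=(R_o^2+a^2)^2-a^2\Delta\sin^2i$, with all radial functions evaluated at $R_o$. The measured energy is $E_o=(\mathcal A-2aR_o\ell)/\sqrt{\mathcal A\Sigma\Delta}$, and the unit direction has components $E_o^{-1}\bigl(\sqrt{\RR/(\Sigma\Delta)},\ \dot\theta/\sqrt\Sigma,\ \ell\csc i\,\sqrt{\Sigma/\mathcal A}\bigr)$. Therefore
\begin{equation}
 \dif\Omega=\Sky\,m\,\dif m\,\dif\psi,\qquad \Sky=E_o^{-2}\,\RR(R_o)^{-1/2}.
 \label{eq:sky}
\end{equation}
This chart covers both signs of the polar momentum and has no fold.

A ray turns where $r^2-p-m\sqrt\Delta$ vanishes. This function is strictly convex for $r\ge r_+=1+\kappa$. At fixed $\psi$ a turn therefore occurs exactly when $m>m_c$, where
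\begin{equation}
 \frac1{m_c}=\max_{r\ge r_+}\frac{\sigma+\sqrt\Delta}{\Sigma}\le1 .
 \label{eq:critical}
\end{equation}
The maximizer $r_c=1+x$ is unique, so $m_c$ and $r_c$ are continuous on the compact closure of the set of $(a,i,\psi)$. A subscript $c$ denotes values on this critical curve. Either $m_c=2r_c\sqrt{\Delta_c}/x$, or the point is on the NHEKline, where $\kappa=x=0$ and $m_c\le2$. In both cases $m_c\le2r_c$ and
\begin{equation}
 \RR=(r-r_c)^2\bigl[(r+r_c)^2-4y_c\bigr],\qquad y_c=\frac{m_c^2}{4r_c}.
 \label{eq:factor}
\end{equation}
The four roots are real, and $2D$ is the sum of their squares. Hence $D\ge1$, and Eq.~\eqref{eq:polar} gives $q\ge0$. The constant term of Eq.~\eqref{eq:factor} then gives $r_c^2/4\le y_c\le r_c$, so $r_c\le4$. Differentiating Eq.~\eqref{eq:critical} with respect to $v=1-\cos\psi$ yields
\begin{equation}
 \frac{\dif m_c}{\dif v}=\frac{m_c^2\,a\sin i}{\Sigma_c}.
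 \label{eq:dmdv}
\end{equation}

For the polar motion let $2U=D+\sqrt{D^2+4a^2q}$ and $z=\sqrt{q/U}\cos\zeta$. Then
\begin{equation}
 \dot\zeta^2=U+(U-D)\cos^2\zeta,\qquad
 \tan\zeta_o=\frac{m\tan i\sin\psi}{\sqrt{U+a^2\cos^2i}} ,
 \label{eq:phase}
\end{equation}
where $\zeta_o\in(0,\pi)$ is the launch value modulo $\pi$. We omit the two directions with $\sin\psi=0$. Let $T$ be the Mino time in which $\zeta$ advances by $\pi$, and $\varphi T$ the time from $0$ to $\zeta_o$. A ray with total Mino lapse $\Lambda$ has order
\begin{equation}
 n=\lfloor\Lambda/T+\varphi\rfloor .
 \label{eq:order}
\end{equation}
By Eq.~\eqref{eq:phase}, $T\asymp1$ near the critical curve, and $T$ and $\varphi$ have bounded $m$ derivatives at fixed $\psi$. Reversing $\psi$ replaces $\varphi$ by $1-\varphi$.

\section{Exact cubic clock and the uniform width}

\subsection{One cubic for both motions}

If $r_1$ is a simple root of a quartic $F$, the substitution $\wp=F'(r_1)/[4(r-r_1)]+F''(r_1)/24$ turns $\dot r^2=F$ into $\dot\wp^2=4\wp^3-g_2\wp-g_3$, where $g_2$ and $g_3$ are the invariants of $F$ \cite{WW}. Its use for Kerr geodesics is standard \cite{Cieslik}. For Eq.~\eqref{eq:radial},
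\begin{equation}
 g_2=\frac{D^2}{12}-a^2q,\qquad g_3=\frac{D^3}{216}+\frac{a^2qD}{6}-\frac{k^2}{4}.
\end{equation}
The polar quartic has the same invariants without the term $-k^2/4$. Choose for $r_1$ the smallest root of $\RR$. By Eq.~\eqref{eq:factor} it is separated from the others uniformly near the critical curve, including at the triple root. Shifting $\wp$ by $(k-4p)/12$ gives the increasing function
\begin{equation}
 Y(r)=\frac{\RR'(r_1)}{4(r-r_1)}+\frac{r_1^2-p}{2},\qquad r>r_1,
\end{equation}
which obeys $\dot Y^2=4f(Y)$ with
\begin{align}
 f&=Y^3-\mu Y^2-eY+\tilde\kappa^2
   =\Bigl(Y-\frac k4\Bigr)\Bigl(Y^2+pY+\frac{ka^2}4\Bigr)+\frac{k^2}{16},\label{eq:cubic}\\
 \mu&=\frac k4-p,\qquad e=\frac{k(p-a^2)}4=\frac{ka(\ell-2a)}4,\qquad \tilde\kappa=\frac{k\kappa}4 .
 \label{eq:mue}
\end{align}
The polar cubic is $f-k^2/16$. Its quadratic factor has discriminant $-a^2q$. With $Y_t=Y(r_t)$ the largest root of $f$, we obtain exactly
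\begin{equation}
 \Lambda=\Pi-B,\quad
 \Pi=\int_{Y_t}^\infty\!\frac{\dif Y}{\sqrt f},\quad
 B=\sum_{R=R_s,R_o}\int_{Y(R)}^\infty\!\frac{\dif Y}{2\sqrt f},\quad
 T=\int_{k/4}^\infty\!\frac{\dif Y}{2\sqrt{f-k^2/16}} .
 \label{eq:periods}
\end{equation}
The endpoint term $B$ is a smooth function of $(k,p,a)$ near the critical curve, because $Y(R)$ stays away from the roots. All singular behavior is contained in $\Pi$.

On the critical curve, $\RR'(r_c)=0$ gives $r_c^2-p=2xy_c$. Mapping the roots of Eq.~\eqref{eq:factor} then gives
\begin{equation}
 f=(Y-\xi)^2(Y-\xi+h),\qquad \xi=xy_c,\qquad h=r_c^2-y_c .
 \label{eq:hxi}
\end{equation}
Since $h-\xi=r_c^2-m_c^2/4$, we have $0\le\xi\le h$. Comparison with Eq.~\eqref{eq:cubic} yields
\begin{equation}
 \mu=3\xi-h,\qquad e=\xi(2h-3\xi),\qquad \tilde\kappa^2=\xi^2(h-\xi).
 \label{eq:coeffs}
\end{equation}
The instability exponent is $\gamma=2\sqrt h\,T_c$. We write $\vartheta=\xi/h$, with $\vartheta=0$ if $h=0$. The endpoint term is
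\begin{equation}
 B_c=\sum_{R=R_s,R_o}\frac1{\sqrt h}\operatorname{asinh}\sqrt{\frac h{y_R}},\qquad
 y_R=\frac{2\sqrt{y_c}\,(r_c+\sqrt{y_c})(R-r_c)}{R+r_c+2\sqrt{y_c}},
 \label{eq:Bc}
\end{equation}
where $y_R=Y(R)-\xi$ and the limit is understood at $h=0$.

\subsection{Width of one order}

For any $0\le\xi\le h$ and $d>0$, define the model offset and clock by
\begin{equation}
 \delta(d)=\frac{d^2(d+h)}{d+\xi},\qquad
 J(d)=\int_d^\infty\frac{\dif y}{\sqrt{y^2(y+h)-\delta(d)\,(y+\xi)}} .
 \label{eq:model}
\end{equation}
The complete elliptic integral $J$ decreases from infinity to zero. Let $\delta_L(h,\xi)$ be the value of $\delta$ at $J=L$, and put $W_L=-\partial_L\delta_L$. This is the clock of Ref.~\cite{Pan} in homogeneous form, with the boundary cases $\xi=0$, $\xi=h$, and $h=0$ included. With $t=L\sqrt h$, Appendix~\ref{app:clock} proves
\begin{gather}
 W_L\asymp\frac{(1+t)^5}{L^5}\,\frac{e^{-2t}}{\vartheta+e^{-t}}\qquad(t\ge0),\label{eq:Wsize}\\
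 W_L=\frac{128\,h^{5/2}e^{-2t}}{\sqrt{\vartheta^2+64e^{-2t}}}\,\bigl[1+O(te^{-t})\bigr]\qquad(t\ge\tfrac14).\label{eq:Wtail}
\end{gather}

Our main result is the following. There is an $n_0$, depending only on $R_s$ and $R_o$, such that for $n\ge n_0$ and every $(a,i,\psi)$ the rays of order $n$ fill one interval in $m$. Their solid angle per unit $\psi$ is
\begin{equation}
\begin{gathered}
 \frac{\dif G}{\dif\psi}=\frac{4r_c\Sky_c}{\Sigma_c}
 \bigl[\delta_{L_n}(h,\xi)-\delta_{L_{n+1}}(h,\xi)\bigr]\bigl[1+O(\varepsilon_n)\bigr],\\
 L_n=(n-\varphi_c)T_c+B_c,\qquad
 \varepsilon_n=n^{-2}(1+n\gamma)^3e^{-n\gamma/2}\lesssim n^{-2}.
\end{gathered}
 \label{eq:main}
\end{equation}
The outer boundary of the interval is at $m-m_c=m_c\delta_{L_n}/(y_c\Sigma_c)$, with the same relative error. Integration over $\psi$ gives $G_{\kappa,n}(i)$ with relative error $O(n^{-2})$ for all spins and inclinations.

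The proof is in Appendix~\ref{app:support}. It compares the exact and model cubics at the same turning point, where their quotients by $Y-Y_t$ differ by a relative amount $O(d)$. The model also has the exact double root and the exact exponent, so no error in $\gamma$ is multiplied by $n$.

Equation~\eqref{eq:Wtail} shows three local behaviors. For $\vartheta\gg e^{-t}$ and $t\gg1$, successive widths have the usual ratio $e^{-\gamma}$. Inside the NHEKline, $\vartheta=0$ and the ratio is $e^{-\gamma/2}$. At its endpoints $h=0$, and Eq.~\eqref{eq:Wsize} gives a width of order $n^{-5}$.

\subsection{The least unstable orbit and its visibility}

Put $\chi=h/y_c\in[0,3]$ and substitute $Y=\xi+y_cu$ in the last integral of Eq.~\eqref{eq:periods}. Since $k/4=\xi+y_c$, the result is
\begin{equation}
 \gamma=\int_1^\infty\frac{\sqrt\chi\,\dif u}{\sqrt{u^3-1+\chi(u^2-1)}}
 =\pi P_{-1/6}\!\left(\frac{27(1+\chi)}{2\chi^3}-1\right).
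 \label{eq:gamma}
\end{equation}
The second form follows from $3u=\chi[2\cosh(\phi/3)-1]$ and the representation $\pi P_{-1/6}(\cosh\phi_0)=\sqrt{2/3}\int_{\phi_0}^\infty\sinh(\phi/3)(\cosh\phi-\cosh\phi_0)^{-1/2}\dif\phi$ \cite{Lebedev}. The first form shows that $\gamma/\sqrt\chi$ is smooth and positive and that $\dif\gamma^2/\dif\chi\asymp1$. At $\chi=3$ it gives $\gamma=\pi$. At $\chi\to0$ it gives $\gamma\sim2T_*\sqrt h$, where
\begin{equation}
 T_*=\frac12\int_1^\infty\frac{\dif u}{\sqrt{u^3-1}}=\frac{\Gamma(1/3)^3}{2^{7/3}\pi}.
\end{equation}

At fixed spin, label the double roots by $m$ and let a prime denote $\dif/\dif\log m$. Off the NHEKline, $\chi=(x^3+\kappa^2)/\Delta_c$ and $\vartheta=x/\chi$. Differentiating $m=2r_c\sqrt{\Delta_c}/x$ and $1+\chi=4r_c^3/m^2$ gives
\begin{equation}
 r_c'=r_c\vartheta,\qquad \chi'=(1+\chi)(3\vartheta-2),\qquad
 \vartheta'=\vartheta(1-\vartheta)(2+3/\chi).
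 \label{eq:ode}
\end{equation}
For $\kappa=0$ these equations hold piecewise, with $\vartheta=0$ for $m<2$ and $\vartheta=1$ for $m>2$. Thus $\log(1+\chi)$ is convex in $\log m$, and $\gamma$ has one minimum. For $\kappa>0$ the minimum is at $\vartheta=2/3$, which is the condition $x^3=\kappa^2(3x+2)$. By Eqs.~\eqref{eq:mue} and \eqref{eq:coeffs} this orbit has $\ell=2a$. Its other parameters are
\begin{equation}
 x_a=\kappa^{2/3}\bigl[(1+a)^{1/3}+(1-a)^{1/3}\bigr],\qquad m_a^2=\frac{8(1+x_a)^3}{2+3x_a}.
\end{equation}
There $(1+\chi)/\chi^3=k^2/(16h^3)=4/(27\kappa^2)$. Equation~\eqref{eq:gamma} and Pfaff's transformation \cite{NIST} give the minimum exponent
\begin{equation}
 \gamma_a=\pi\kappa^{1/3}\,{}_2F_1\!\left(\tfrac16,\tfrac16;1;a^2\right).
 \label{eq:gammamin}
\end{equation}
An interior minimum is visible in numerical plots of $\gamma$ \cite{Omwoyo}. The leading term $2^{1/3}\kappa^{2/3}$ of $x_a$ is the radius identified in Refs.~\cite{Igata,Pan}.

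By Eq.~\eqref{eq:screen}, this orbit is seen if and only if $m_a\ge2a\csc i-a\sin i$. Every spin therefore has a critical inclination,
\begin{equation}
 \sin i_a=\frac{4a}{m_a+\sqrt{m_a^2+8a^2}},
 \label{eq:ia}
\end{equation}
which equals $i_*$ at $a=1$. Let $\gamma_0=\gamma(\psi_0)$ be the smallest exponent on the observer's critical curve, with $\psi_0\in[0,\pi]$. For $i\ge i_a$ we have $\gamma_0=\gamma_a$. For $i<i_a$ the visible orbits all have $m>m_a$, because the orbit at $\psi=\pi/2$ has $\ell<2a$. Equation~\eqref{eq:dmdv} then gives $\psi_0=0$.

\section{Solid angle at all spins and inclinations}

\subsection{Size of the order}

Let $\Psi_n$ be the length of the set of $\psi\in[0,\pi]$ on which $\gamma\le\gamma_0+1/n$. Appendix~\ref{app:tails} derives from Eq.~\eqref{eq:main} the uniform estimates
\begin{equation}
 G\asymp n^{-5}(1+n\gamma_0)^5e^{-n\gamma_0}\,\Psi_n,\qquad
 \Psi_n\lesssim\gamma_0+\frac1n,\qquad
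 \gamma_0^2\asymp\kappa^{2/3}+(i_*-i)_+ .
 \label{eq:size}
\end{equation}
In particular $G\lesssim n^{-6}$ for every Kerr hole and every inclination. The integral over $\psi$ simplifies when $n\gamma_0^3$ is small and when $n\gamma_0$ is large. For large $n$ these two regimes overlap and together cover all parameters.

\subsection{Cubic regime and the extremal hole}

At the triple root $(a,\ell,q)=(1,2,3)$, define
\begin{equation}
 \Theta_*=4-\frac{(1+\cos^2i)^2}{\sin^2i},\qquad
 S_*=\frac{\Sky}{2\sin i},\qquad
 B_R=\frac1{2T_*}\sum_{R=R_s,R_o}\sqrt{\frac{R+3}{R-1}} .
\end{equation}
These are the constants of Ref.~\cite{Pan}. The function $\Theta_*(i)$ has a simple zero at $i_*$, and $B_c=T_*B_R$ at the triple root. For $Z\ge0$ let $0\le\hat\xi\le\hat h$ be the unique solution of
\begin{equation}
 3\hat\xi-\hat h=\hat\mu\equiv\frac{Z^2-\Theta_*}4,\qquad \hat\xi^2(\hat h-\hat\xi)=\kappa^2 .
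 \label{eq:hat}
\end{equation}
Put $N=n+B_R$. Whenever $n\gamma_0^3\le1$, Appendix~\ref{app:cubic} gives
\begin{equation}
 G=\Gc\bigl[1+O(n^{-2}+n\gamma_0^3)\bigr],\qquad
 \Gc=4S_*T_*\int_0^\infty W_{NT_*}(\hat h,\hat\xi)\,\dif Z .
 \label{eq:Gcub}
\end{equation}
By Eq.~\eqref{eq:size}, the error is $O\bigl(n^{-2}+n\kappa+n(i_*-i)_+^{3/2}\bigr)$.

For $\kappa>0$ put $b=\kappa^{1/3}$, $\hat\xi=b^2X$, and $\hat h=b^2(X+X^{-2})$. By homogeneity, $T_*W_{NT_*}$ is $b^5$ times the weight of Ref.~\cite{Pan} at the argument $s+bB_R$. Equation~\eqref{eq:Gcub} thus contains the $\kappa^2$ and $\kappa^{7/3}$ laws of that work together with their endpoint shift. It removes the logarithms from the remainder found there, and it allows $s$ to tend to zero or to infinity.

At $\kappa=0$ and $i\ge i_*$ we have $\gamma_0=0$, so Eq.~\eqref{eq:Gcub} applies to all large orders. Appendix~\ref{app:moments} evaluates it. For fixed $i>i_*$, with a constant that may depend on $i$, and for $i=i_*$,
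\begin{align}
 G_{0,n}(i)&=\frac{1024\,I_6\,S_*}{T_*^6\sqrt{\Theta_*}}\,\frac{1+O(n^{-2})}{(n+B_R)^7},\label{eq:seven}\\
 G_{0,n}(i_*)&=\frac{256\,I_5\,S_*}{T_*^5}\,\frac{1+O(n^{-2})}{(n+B_R)^6}.\label{eq:six}
\end{align}
The constants are moments of the complete elliptic integral $K(\mm)$ with parameter $\mm$,
\begin{align}
 I_6&=\int_0^1(2-\mm)K^6\,\dif\mm=225\sum_{j\ge1}\frac{c_j}{j^7},\qquad
 \sum_{j\ge1}c_j\qq^j=\qq\prod_{j\ge1}(1-\qq^j)^8(1-\qq^{2j})^8,\label{eq:I6}\\
 I_5&=\int_0^{1/2}\frac{K^5\,\dif\mm}{\sqrt{1-2\mm}}+\int_0^1\frac{(1-\mm)K^5\,\dif\mm}{\sqrt{1+\mm}} .
\end{align}
The powers have a simple origin. The order has width $n^{-5}$ near the triple root. This width persists over an arc of length $n^{-2}$ at each end of the NHEKline, and over an arc of length $n^{-1}$ when the two ends merge. Equations~\eqref{eq:size} and \eqref{eq:six} together give
\begin{equation}
 \sup_{a,\,i}\,G_{\kappa,n}(i)\asymp n^{-6}.
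\end{equation}

\subsection{Exponential regime and the range of the cubic law}

For $n\gamma_0\ge1$, Eqs.~\eqref{eq:main} and \eqref{eq:Wtail} reduce to the logarithmic approximation, now with a uniform error (Appendix~\ref{app:laplace}):
\begin{equation}
\begin{gathered}
 G=\bigl[1+O(n\gamma_0e^{-n\gamma_0/2})\bigr]\int_0^\pi\mathcal K\,e^{-n\gamma}\,\dif\psi,\\
 \mathcal K=\frac{1024\,r_c\Sky_ch^2}{\Sigma_c\,\vartheta}\,e^{-2\sqrt hB_c}
 \sinh\frac\gamma2\,\cosh\bigl[\gamma(\varphi_c-\tfrac12)\bigr].
\end{gathered}
 \label{eq:exp}
\end{equation}
Let $\gamma_v$ and $\gamma_{vv}$ be the derivatives of $\gamma$ with respect to $v$ at $v_0=1-\cos\psi_0$. They follow from Eqs.~\eqref{eq:dmdv}, \eqref{eq:gamma}, and \eqref{eq:ode}. If $a\sin i$ is bounded below and $n\gamma_0\to\infty$, then uniformly
\begin{equation}
 G\sim\mathcal K(\psi_0)\,e^{-n\gamma_0}\int_0^\pi
 \exp\Bigl[-n\gamma_v(v-v_0)-\frac n2|\gamma_{vv}|(v-v_0)^2\Bigr]\dif\psi .
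 \label{eq:laplace}
\end{equation}
At fixed $a>0$ and $i$ with $\gamma_0>0$ this becomes
\begin{equation}
 G\sim\mathcal K(\psi_0)\,e^{-n\gamma_0}\times
 \begin{cases}
 \sqrt{\pi/(2n\gamma_v)},& i<i_a,\\
 \Gamma(5/4)\,[8/(n\gamma_{vv})]^{1/4},& i=i_a,\\
 \csc\psi_0\,\sqrt{2\pi/(n\gamma_{vv})},& i>i_a.
 \end{cases}
 \label{eq:three}
\end{equation}
The enhancement at a critical inclination thus occurs at every nonzero spin. The first line includes $a=1$, where $\psi_0=0$ gives $\chi=\sqrt{2-2\sin i}-\sin i$. It is uniform when $i$ stays below and away from $i_*$ and $\kappa\to0$. It therefore turns the logarithmic rate of Ref.~\cite{Pan} at fixed subcritical inclination into a relative law.

The error bound in Eq.~\eqref{eq:Gcub} suggests that the cubic law ends at $n\sim\kappa^{-1}$. For $i\ge i_*$ it lasts longer, because the relative correction of order $\kappa^{2/3}$ to the exponent vanishes at the minimum. Gauss's connection formula \cite{NIST} applied to Eq.~\eqref{eq:gammamin} gives
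\begin{equation}
 \gamma_a=2T_*\sqrt{h_a}-c_*\kappa^{5/3}+O(\kappa^{7/3}),\qquad
 h_a=3\Bigl(\frac\kappa2\Bigr)^{2/3},\qquad
 c_*=\frac{3\pi\,\Gamma(1/3)}{2\,\Gamma(1/6)^2}.
 \label{eq:gammaexp}
\end{equation}
As $n\to\infty$ and $\kappa\to0$ at any relative rate, uniformly for $i_*\le i\le\pi/2$, Appendix~\ref{app:laplace} then gives
\begin{equation}
 \log\frac{G}{\Gc}=c_*\,n\kappa^{5/3}\,[1+o(1)]+o(1).
 \label{eq:sharp}
\end{equation}
Hence $G\sim\Gc$ if and only if $n\kappa^{5/3}\to0$. Table~\ref{tab:limits} collects the domains.

\begin{table}[tbp]
 \caption{Laws for the solid angle of one order as $n\to\infty$.}
 \label{tab:limits}
 \begin{ruledtabular}
 \begin{tabular}{p{.33\linewidth}p{.60\linewidth}}
 Domain & Law\\
 \midrule
 All $a$ and $i$ & Eq.~\eqref{eq:main}, with relative error $O(n^{-2})$.\\
 $n\gamma_0^3\le1$ & $\Gc$, with relative error $O(n^{-2}+n\gamma_0^3)$.\\
 $\kappa\to0$, $i\ge i_*$ & $G\sim\Gc$ exactly when $n\kappa^{5/3}\to0$.\\
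 $\kappa=0$, $i\ge i_*$ & $(n+B_R)^{-7}$ above $i_*$ and $(n+B_R)^{-6}$ at $i_*$.\\
 $n\gamma_0\to\infty$ & Eq.~\eqref{eq:exp}. At fixed parameters the prefactor is $n^{-1/2}$ for $i\ne i_a$ and $n^{-1/4}$ for $i=i_a$.\\
 \end{tabular}
 \end{ruledtabular}
\end{table}

\section{Comparisons with known limits}

Three published limits test the normalization. For large $t$, integrating Eq.~\eqref{eq:Wtail} gives $\delta(\delta+4h\xi)\sim256h^4e^{-2t}$, with $t\simeq\sqrt h(\Lambda+B_c)$.

For Schwarzschild, $h=27/4$ and $\xi=9/2$. With distant endpoints, $e^{-2\sqrt hB_c}=(2-\sqrt3)^2$. A ray that sweeps the angle $\Delta\phi=m\Lambda$ then has $m-3\sqrt3\sim648\sqrt3\,(2-\sqrt3)^2e^{-\Delta\phi}$, which is Darwin's result \cite{Darwin}.

For prograde equatorial rays near extremality, $h\to3/4$, $\xi\sim\kappa/(2\sqrt3)$, and $\delta\sim\epsilon/2$ with $\epsilon=(\ell-\ell_c)/\ell_c$. Distant endpoints give $\epsilon(\epsilon+\sqrt3\kappa)\sim324(2-\sqrt3)^2e^{-\sqrt3\Lambda}$. This is Eq.~(70) of Ref.~\cite{GonzalezMoya}, which already contains the halved exponent for this orbit.

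At the moving subcritical edge of Ref.~\cite{Pan}, $\kappa^{2/3}\ll x\ll1$ at $\psi=0$. Then $\mathcal K\sim1024S_*T_*x^{5/2}$ and $\gamma_v\sim T_*/\sqrt x$. Equation~\eqref{eq:laplace} gives $G\sim512S_*\sqrt{2\pi T_*}\,x^{11/4}n^{-1/2}e^{-n\gamma_0}$, as found there. The present derivation needs only $n\sqrt x\to\infty$.

\section{Conclusions}

The cubic found in the near-extremal scaling limit is exact once the impact constants are suitably combined. With its parameters matched on the critical curve, one inverse elliptic integral gives the width of a high-order ring throughout the Kerr family. The product $n\gamma_0$ decides whether the solid angle decays algebraically or exponentially. An extremal hole viewed at or above $i_*$ stays algebraic at every order, and at $i_*$ it has the slowest decay possible.

These statements concern returning rays in geometric optics. We have not computed $n_0$ or the constants in the error terms, so the bounds do not certify the accuracy at the low orders accessible to interferometry. Fluxes would also require an emission model and redshift factors.

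\appendix

\section{Estimates for the model clock}
\label{app:clock}

Write $\partial=d\,\partial_d$ and
\[
 \alpha=\frac d{d+h},\qquad \beta=\frac d{d+\xi},\qquad j=2+\alpha-\beta .
\]
Then $0<\alpha\le\beta\le1$, $1\le j\le2$, $\delta=\alpha\beta(d+h)^2$, and $\partial\log\delta=j$. The substitution $y=d+u^2$ gives
\begin{equation}
 J=2\int_0^\infty\frac{\dif u}{\sqrt{A_0+A_1u^2+u^4}},\qquad A_0=jd(d+h),\qquad A_1=h+3d .
 \label{eq:Ju}
\end{equation}
Using $\partial\alpha=\alpha(1-\alpha)$ and $\partial\beta=\beta(1-\beta)$, we find
\begin{gather}
 \partial A_0=d(d+h)\bigl[1+(1-\beta)^2+\alpha(4-\beta)\bigr]\asymp A_0,\nonumber\\
 V\equiv-\partial J=\int_0^\infty\frac{(\partial A_0+3du^2)\,\dif u}{(A_0+A_1u^2+u^4)^{3/2}}>0 .
\end{gather}
Rescale $u$ by $\sqrt{d+h}$. The quartic becomes $(d+h)^2[\alpha j+(1+2\alpha)u^2+u^4]$, and the bracket is comparable to $(\alpha+u^2)(1+u^2)$. Hence
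\begin{equation}
 V\asymp(d+h)^{-1/2},\qquad J\asymp(d+h)^{-1/2}\log(2/\alpha).
 \label{eq:VJ}
\end{equation}

Since $\delta\ge d^2$, we have $A_1^2-4A_0\ge(h-d)^2$. The quartic therefore factors as $(u^2+d_1)(u^2+d_2)$ with $0<d_1\le d_2$, and $J=2K(1-d_1/d_2)/\sqrt{d_2}$. The convergent logarithmic expansion of $K$ \cite{NIST} may be differentiated term by term. For small $\alpha$ it gives
\begin{equation}
 t=\log\frac{16}{\alpha j}+O\Bigl(\alpha\log\frac2\alpha\Bigr),\qquad
 \sqrt h\,V=\frac{1+(1-\beta)^2}{j}+O\Bigl(\alpha\log\frac2\alpha\Bigr).
 \label{eq:logs}
\end{equation}
For $\alpha$ bounded below both relations follow from Eq.~\eqref{eq:VJ}. Thus, at $J=L$,
\begin{equation}
 \alpha\asymp e^{-t},\qquad J/V\asymp1+t,\qquad d\asymp L^{-2}(1+t)^2e^{-t}.
 \label{eq:dsize}
\end{equation}
Now $W=j\delta/V\asymp\alpha\beta(d+h)^{5/2}$ and $\beta=\alpha/[\alpha+(1-\alpha)\vartheta]\asymp\alpha/(\alpha+\vartheta)$. This proves Eq.~\eqref{eq:Wsize}. For large $t$, Eq.~\eqref{eq:logs} gives $W=h^{5/2}j^2\alpha\beta/[1+(1-\beta)^2]$ with relative error $O(te^{-t})$. The identity
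\[
 \frac\alpha\beta\bigl[1+(1-\beta)^2\bigr]=\sqrt{\alpha^2(2-\beta)^2+4(1-\alpha)^2\vartheta^2}
\]
and $\alpha j=16e^{-t}[1+O(te^{-t})]$ then give Eq.~\eqref{eq:Wtail}.

Applying one or two of the operators $d\partial_d$, $h\partial_h$, $\xi\partial_\xi$ multiplies $\delta$, $j$, and the positive integrands of $J$ and $V$ by bounded factors. At fixed $L$, $\log d$ changes with $\log h$ or $\log\xi$ at the rate $O(J/V)$. Also $\partial_L=-V^{-1}\partial$. Consequently
\begin{equation}
 |L\partial_LW|+|h\partial_hW|+|\xi\partial_\xi W|\lesssim(1+t)W,\qquad
 |L^2\partial_L^2W|\lesssim(1+t)^2W .
 \label{eq:Wder}
\end{equation}

\section{Physical support and the exact clock}
\label{app:support}

\emph{Support.}
Put $w=m-m_c$. The condition $r_t\le R_s$ bounds $m$, since it implies $\Sigma(R_s)\ge m[\sigma+\sqrt{\Delta(R_s)}]$ and $\Delta(R_s)>8$. For $w>0$ the turn is a simple root, by convexity. Hence $\Lambda$ is continuous and bounded on the compact set $w\ge w_0$, $r_t\le R_s$, for any fixed $w_0>0$. The function $\dot z$ solves a linear oscillator equation with the bounded coefficient $D+6a^2z^2$. By Sturm comparison its zeros are uniformly separated. The order is therefore bounded on this set, and all rays of large order have $0<w<w_0$.

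\emph{Turning point.}
Fix $(a,i,\psi)$. Both $k=m^2$ and $p=m\sigma-a^2\cos^2i$ are polynomials in $w$. Equation~\eqref{eq:cubic} can thus be written as
\begin{equation}
 f=(Y-\xi)^2(Y-\xi+h)-wY\rho(Y,w),\qquad \rho=b_2Y+b_1+\frac{b_0\kappa^2}{Y},
 \label{eq:rho}
\end{equation}
where the $b_l$ are polynomials in $w$ with bounded coefficients. Equation~\eqref{eq:coeffs} gives $\kappa\lesssim\xi$. Hence $\rho$, $\partial_Y\rho$, and $\partial_w\rho$ are bounded for $\xi<Y\le\xi+1$.

At the double root, $\partial_pf=-\xi y_c$ and $k\partial_kf=-\xi^2y_c$. Since $2\xi=\Sigma_c-m_c\sigma$, the limit of $\rho$ at $Y=\xi$, $w=0$ is
\begin{equation}
 \rho_c=y_c\Bigl(\sigma+\frac{2\xi}{m_c}\Bigr)=\frac{y_c\Sigma_c}{m_c}\asymp1 .
\end{equation}
On the NHEKline, $\rho_c=\partial_me=k\sigma/4$, which agrees with this formula. For small $w>0$, Eq.~\eqref{eq:rho} is negative just above $Y=\xi$. Therefore $d=Y_t-\xi$ is positive, and it tends to zero uniformly with $w$. It satisfies $\delta(d)=w\rho(\xi+d,w)$. In particular $w\asymp\delta\le d(d+h)\lesssim d$. This equation and its logarithmic derivative give
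\begin{equation}
 \rho_cw=\delta\,[1+O(d)],\qquad \rho_c\,\partial w=j\delta\,[1+O(d)] .
 \label{eq:wd}
\end{equation}
We may thus use $d$ in place of $w$ on a fixed interval $0<d<d_0$.

\emph{Comparison of the clocks.}
At $Y=Y_t+u^2$, Eq.~\eqref{eq:rho} gives exactly
\begin{equation}
 \frac f{u^2}=A_0+A_1u^2+u^4-w\Bigl(b_2Y_t-\frac{b_0\kappa^2}{Y_t}\Bigr)-wb_2u^2 .
\end{equation}
The correction to $A_0$ is $O(wY_t)$, and $wY_t\asymp d^2(d+h)\asymp dA_0$. The correction to $A_1$ is $O(w)=O(dA_1)$. The same bounds hold after applying $\partial$. All terms in Eq.~\eqref{eq:Ju} are positive, so
\begin{equation}
 \Pi=J\,[1+O(d)],\qquad \partial\Pi=-V+O(dJ).
\end{equation}
Define
\[
 \mathcal L=\frac{T_c}{T}(\Pi-B)+T_c(\varphi-\varphi_c)+B_c .
\]
By Eq.~\eqref{eq:order}, the order is $n$ exactly when $L_n\le\mathcal L<L_{n+1}$. The functions $T$, $B$, and $\varphi$ have bounded $w$ derivatives, and $J\gtrsim1$. Hence
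\begin{equation}
 \mathcal L=J\,[1+O(d)],\qquad \partial\mathcal L=-V[1+O(\varepsilon)],\qquad
 \varepsilon=\frac{dJ}V\asymp d\log\frac2\alpha .
 \label{eq:Lcal}
\end{equation}
Since $h$ is bounded, $\varepsilon$ tends to zero uniformly with $d$. After reducing $d_0$, the function $\mathcal L$ decreases strictly from infinity to a bounded value. Each large order is therefore one interval.

Equations~\eqref{eq:wd} and \eqref{eq:Lcal} give $-\rho_c\,\dif w/\dif\mathcal L=W_J[1+O(\varepsilon)]$. By Eq.~\eqref{eq:Wder}, replacing $W_J$ by $W_{\mathcal L}$ costs $O(d(1+t))=O(\varepsilon)$. On the interval, $\mathcal L\asymp n$ and $t=n\gamma/2+O(1)$, so Eq.~\eqref{eq:dsize} gives $\varepsilon\asymp\varepsilon_n$. Finally $\Sky m/\rho_c=(4r_c\Sky_c/\Sigma_c)[1+O(w)]$. Integrating Eq.~\eqref{eq:sky} from $L_n$ to $L_{n+1}$ proves Eq.~\eqref{eq:main}. Integrating $\dif w$ from $L_n$ to infinity gives the outer boundary, because $\varepsilon\lesssim\varepsilon_n$ on that range.

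\section{Relative tails along the critical curve}
\label{app:tails}

\emph{Concentration.}
Put $u=n(\gamma-\gamma_0)$. If a visible orbit has $\vartheta<2/3$, then $\gamma_0=\gamma_a\asymp\kappa^{1/3}$. Equation~\eqref{eq:coeffs} gives $\tilde\kappa^2\le\vartheta^2h^3$. At every visible point with $h>0$ we therefore have
\begin{equation}
 \vartheta\gtrsim(\gamma_0/\gamma)^3 .
 \label{eq:thetalow}
\end{equation}
Use this bound when $n\gamma_0\ge1$, and use the term $e^{-n\gamma/2}$ when $n\gamma_0<1$. In both cases $(\vartheta+e^{-n\gamma/2})^{-1}\lesssim e^{u/2}$. Equations~\eqref{eq:Wsize} and \eqref{eq:main} now give
\begin{equation}
 \frac{\dif G}{\dif\psi}\lesssim n^{-5}(1+n\gamma_0)^5e^{-n\gamma_0}\,(1+u)^5e^{-u/2},
 \label{eq:envelope}
\end{equation}
and the reverse inequality holds for $u\le1$.

The quantity $\gamma^2-\gamma_0^2$ is comparable to the excess of $\log(1+\chi)$ over its visible minimum. This excess is convex in $\log m$. For $u_1\ge1$, the set $u\le u_1$ is therefore an interval whose length in $\log m$ is $O(u_1^2)$ times that of $u\le1$. By Eq.~\eqref{eq:dmdv} the same holds for lengths in $v$. An interval $I$ in $v$ has $\psi$ measure comparable to $|I|/\max_I\sqrt{v(2-v)}$, so the same holds for lengths in $\psi$. If $a=0$, then $\gamma$ is constant and there is nothing to prove. Summing Eq.~\eqref{eq:envelope} over unit shells in $u$ proves the first estimate in Eq.~\eqref{eq:size}. It also shows that
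\begin{equation}
 \text{the fraction of $G$ with $u>u_1$ is }O(e^{-u_1/3}).
 \label{eq:tail}
\end{equation}

\emph{Orbits with small $h$.}
For small $h$, Eqs.~\eqref{eq:mue}, \eqref{eq:hxi}, and \eqref{eq:coeffs} give $x=O(h)$, $k=4+O(h)$, $\kappa^2=O(h^3)$, and $p=1+O(h^2)$. Since $m\sigma=p+a^2\cos^2i$, both $\sin i$ and $\cos\psi$ are bounded below. Put $Z=m_c\sin\psi$. Equations~\eqref{eq:screen} and \eqref{eq:dmdv}, with $k=4\mu+4p$ and $\Sigma_c=m_c(\sigma+\sqrt{\Delta_c})$, give
\begin{equation}
 Z^2=\Theta_*+4\mu+O(h^2),\qquad
 \frac{4r_c}{\Sigma_c}\,\dif\psi=\frac{\dif Z}{y_c(a\sin i+\sqrt{\Delta_c}\cos\psi)}
 =\frac{1+O(h)}{\sin i}\,\dif Z .
 \label{eq:Z}
\end{equation}
On the set that defines $\Psi_n$ we have $|Z^2-\Theta_*|\lesssim(\gamma_0+1/n)^2$. This proves the second estimate in Eq.~\eqref{eq:size}, which is trivial unless $\gamma_0$ is small.

For the third estimate, $\gamma_0\ge\gamma_a\asymp\kappa^{1/3}$, and $Z^2\ge0$ gives $(i_*-i)_+\lesssim\gamma_0^2$. The upper bound is immediate for $i\ge i_a$. For $i<i_a$ it suffices to consider $(a,i)$ near $(1,i_*)$, where $h$ is small at the minimizer. There $Z=0$ and $\mu\ge h$, so Eq.~\eqref{eq:Z} gives $-\Theta_*\gtrsim h$.

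\section{Reduction to the cubic law}
\label{app:cubic}

Write $\eta=h-\xi$, so that $\mu=2\xi-\eta$ and $\tilde\kappa^2=\xi^2\eta$. By homogeneity $h\asymp|\mu|+\tilde\kappa^{2/3}$. For $\tilde\kappa>0$,
\begin{equation}
 \dif\log\xi=\frac{\dif\mu+2\eta\,\dif\log\tilde\kappa}{2h},\qquad
 \dif\log\eta=2\,\dif\log\tilde\kappa-2\,\dif\log\xi .
 \label{eq:sens}
\end{equation}
At fixed $\kappa$ this gives, for the model data in Eq.~\eqref{eq:hat},
\begin{equation}
 \frac{\dif\hat h}{\dif\hat\mu}=\frac{3\hat\vartheta-2}2,\qquad
 \frac{\dif\hat\vartheta}{\dif\hat\mu}=\frac{3\hat\vartheta(1-\hat\vartheta)}{2\hat h}.
 \label{eq:hatode}
\end{equation}
Thus $\hat h$ is convex in $\hat\mu$, with minimum $h_a$. This remains true at $\kappa=0$. An interval $I$ in $\hat\mu$ has $Z$ measure comparable to $|I|/\max_IZ$. The proof of Eq.~\eqref{eq:tail} therefore applies also to $\Gc$, with $2T_*\sqrt{\hat h}$ in place of $\gamma$.

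Assume $n\gamma_0^3\le1$, and call the interval of $\psi\in[0,\pi]$ with $\gamma\le2n^{-1/3}$ the core. On it, Eq.~\eqref{eq:Z} gives $\hat\mu=\mu+O(h^2)$, while $\tilde\kappa=\kappa[1+O(h)]$. By Eq.~\eqref{eq:sens}, $\hat h$ and $\hat\xi$ equal $h$ and $\xi$ up to factors $1+O(h)$. For $\kappa=0$ this follows directly, since $h$ and $\xi$ are piecewise linear in $\mu$ and $h\asymp|\mu|$. Each endpoint of the core has $Z=0$ or $\gamma=2n^{-1/3}$. By convexity, $2T_*\sqrt{\hat h}\ge[2-o(1)]n^{-1/3}$ outside its image in $Z$. The core thus carries all but an exponentially small fraction of both $G$ and $\Gc$.

The intervals $[L_n,L_{n+1}]$ at $\psi$ and $-\psi$ are mirror images about $\bar L=nT_c+B_c$. Linear terms cancel in their sum, and Eq.~\eqref{eq:Wder} gives
\[
 \sum_\pm\int_{L_n}^{L_{n+1}}W_L\,\dif L=2T_cW_{\bar L}\bigl[1+O\bigl(n^{-2}(1+n\gamma)^2\bigr)\bigr].
\]
Smoothness gives $T_c=T_*[1+O(h)]$, $\bar L=NT_*[1+O(h)]$, and $\Sky_c=2S_*\sin i\,[1+O(h)]$. By Eq.~\eqref{eq:Wder}, replacing $W_{\bar L}(h,\xi)$ by $W_{NT_*}(\hat h,\hat\xi)$ changes its logarithm by $O(h(1+t))$. With Eq.~\eqref{eq:Z}, the integrands of $G$ and $\Gc$ therefore agree up to a relative error $O(n^{-2}(1+n\gamma)^3)$, which is bounded on the core. By Eq.~\eqref{eq:tail} its mean is $O(n^{-2}(1+n\gamma_0)^3)$. This proves Eq.~\eqref{eq:Gcub}.

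\section{Extremal moments}
\label{app:moments}

At $\kappa=0$ the model cubic is $Y(Y^2-\mu Y-e)$, and $\delta$ is the excess of $e$ over its critical value. Thus $\int\delta_L\,\dif\mu$ is the area of the part of the $(\mu,e)$ plane in which the largest root is positive and simple and $J\ge L$. This region has two pieces. With $S>0$ and $0<\mm<1$, their roots and area elements are
\begin{align*}
 &\{-S\mm,\,0,\,S(1-\mm)\}, & \mu&=S(1-2\mm), & \dif\mu\,\dif e&=S^2\,\dif S\,\dif\mm,\\
 &\{0,\,S\mm,\,S\}, & \mu&=S(1+\mm), & \dif\mu\,\dif e&=(1-\mm)S^2\,\dif S\,\dif\mm .
\end{align*}
In both pieces $J=2K(\mm)/\sqrt S$. Integrating over $S\le(2K/L)^2$ and differentiating in $L$ gives
\begin{equation}
 \int_{-\infty}^\infty W_L\,\dif\mu=\frac{128\,I_6}{L^7},\qquad
 \int_0^\infty W_L\,\frac{\dif\mu}{\sqrt\mu}=\frac{64\,I_5}{L^6}.
\end{equation}
In Eq.~\eqref{eq:Gcub}, $\dif Z=2\,\dif\hat\mu/\sqrt{\Theta_*+4\hat\mu}$. At $\Theta_*=0$ this gives Eq.~\eqref{eq:six}. For fixed $\Theta_*>0$, Eq.~\eqref{eq:Wsize} confines $\hat\mu$ to the scale $n^{-2}$, with tails exponentially small in $n\sqrt{|\hat\mu|}$. Replacing the square root by $\sqrt{\Theta_*}$ costs $O(n^{-2})$ and gives Eq.~\eqref{eq:seven}.

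To evaluate $I_6$ we use the modular method for moments of $K$ \cite{RWZ}. With nome $\qq=e^{-\pi\tau}$ we have $\mm=\theta_2^4/\theta_3^4$, $K=\pi\theta_3^2/2$, and $|\dif\mm|=\pi\mm(1-\mm)\theta_3^4\,\dif\tau$. Hence
\[
 I_6=\Bigl(\frac\pi2\Bigr)^6\pi\int_0^\infty(\theta_3^4+\theta_4^4)\,\theta_2^4\theta_3^4\theta_4^4\,\dif\tau .
\]
Let $\mathfrak f(\qq)=\sum c_j\qq^j$ be the series in Eq.~\eqref{eq:I6}. The product formulas give $16\mathfrak f=\theta_2^4\theta_3^4\theta_4^8$, so the integrand is $16[\mathfrak f(\qq)-\mathfrak f(-\qq)]$. The form $\mathfrak f$ spans the cusp forms of weight 8 for $\Gamma_0(2)$ \cite{DS}. It is therefore a Hecke eigenform, with $c_{2j}=c_2c_j=-8c_j$. The integrand equals $32[\mathfrak f(\qq)+8\mathfrak f(\qq^2)]$, and $I_6=\tfrac52\pi^6L_{\mathfrak f}(1)$, where $L_{\mathfrak f}(s)=\sum c_jj^{-s}$ by continuation. The transformation law of Dedekind's function makes $(\sqrt2/2\pi)^s\Gamma(s)L_{\mathfrak f}(s)$ invariant under $s\to8-s$. Thus $L_{\mathfrak f}(1)=90\pi^{-6}L_{\mathfrak f}(7)$, which proves Eq.~\eqref{eq:I6}.

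\section{Uniform Laplace estimates}
\label{app:laplace}

For $n\gamma_0\ge1$, Eq.~\eqref{eq:thetalow} gives $e^{-2t}/\vartheta^2\lesssim e^{-n\gamma_0}$. We may thus replace the square root in Eq.~\eqref{eq:Wtail} by $\vartheta$. The remaining errors are $O(n\gamma_0e^{-n\gamma_0/2})$. Integrating over $[L_n,L_{n+1}]$ and adding the contributions of $\varphi_c$ and $1-\varphi_c$ gives Eq.~\eqref{eq:exp}.

\emph{Expansion at the minimizer.}
Let $a\sin i$ be bounded below. Write $\chi_0$ and $\vartheta_0$ for the values at $\psi_0$, and put $\varrho=(v-v_0)/\chi_0$. Equations~\eqref{eq:dmdv} and \eqref{eq:ode} give $|\partial_v^l\chi|\lesssim\chi^{1-l}$ for $l=1,2,3$. For $|\varrho|$ below a fixed constant,
\[
 \gamma/\gamma_0=1+e_1\varrho+\tfrac12e_2\varrho^2+O(|\varrho|^3),\qquad
 e_1\asymp3\vartheta_0-2\ge0,\qquad |e_2|\lesssim1 .
\]
If $e_1$ is small, then $\vartheta_0$ is close to $2/3$, and the last equation in \eqref{eq:ode} gives $e_2\gtrsim1$. If $e_1>0$, then $v_0=0$ and $\varrho\ge0$. In every case
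\[
 \gamma/\gamma_0-1=\bigl(e_1\varrho+\tfrac12|e_2|\varrho^2\bigr)[1+O(|\varrho|)]\gtrsim\varrho^2 .
\]
On the interval $u\le u_1$, with $u_1$ fixed, it follows that $|\varrho|\lesssim\sqrt{u_1/(n\gamma_0)}\to0$. There $h$ and $\vartheta$ are constant to relative order $o(1)$. The quantity $|\varphi_c-1/2|$ is continuous except where $q=0$. Those points have $\gamma=\pi>\gamma_0$, so by compactness they stay away from the minimizer. Hence $\mathcal K=\mathcal K(\psi_0)[1+o(1)]$ on the interval. The exponent in Eq.~\eqref{eq:laplace} is concave in $v$, so the tail bound~\eqref{eq:tail} holds for that integral as well. Letting $u_1\to\infty$ proves Eq.~\eqref{eq:laplace}.

\emph{Range of the cubic law.}
Let $i\ge i_*$ and $\kappa\to0$. At the least unstable orbit $\mu=h\sim h_a$. The first relation in Eq.~\eqref{eq:Z} shows that this orbit is visible, with $Z^2\sim\Theta_*+4h_a$. It suffices to prove Eq.~\eqref{eq:sharp} along sequences on which $n\gamma_a$ is bounded or tends to infinity. In the first case Eq.~\eqref{eq:Gcub} gives $G\sim\Gc$, and $n\kappa^{5/3}\to0$.

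In the second case both integrals concentrate on intervals of length $o(h_a)$ in $\mu$, on which $Z$ is constant to relative order $o(1)$. Equation~\eqref{eq:ode} and $\mu'=2+O(h)$ give $\partial_\mu^2\chi\sim1/(2h_a)$ at the minimum. Equation~\eqref{eq:hatode} gives the same value for $\partial_{\hat\mu}^2\hat h$. The two Gaussian integrals, with amplitudes from Eq.~\eqref{eq:Wtail} at $\vartheta=2/3$, therefore have the same prefactor:
\begin{equation}
 G\,e^{n\gamma_a}\sim\Gc\,e^{2nT_*\sqrt{h_a}}\sim
 3072\,S_*\sqrt{\frac{\pi T_*}n}\,\frac{h_a^{13/4}}{\sqrt{\Theta_*+4h_a}} .
\end{equation}
Equation~\eqref{eq:gammaexp} now gives Eq.~\eqref{eq:sharp}.

\end{document}
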